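\documentclass[twocolumn,aps,prl,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\sect}[1]{{\it \textbf{#1.} --- }}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Reconstruction of rational functions from short linear relations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Rational functions with common structures can be reconstructed over finite fields from the linear relations they satisfy. We reduce the number of samples needed in this approach in two ways. First, we recover the relations over the integers by lattice reduction, so that the number of finite fields is set by the coefficients of the relations rather than by those of the functions. The resulting bound holds for arbitrary functions. Second, we find the monomials of the relations from lines and planes, without fitting a dense ansatz. This takes polynomial time whenever a degree gap, which is measured on a single line, is bounded. For $n$ functions that solve a random sparse linear system with large coefficients, the method needs at least $n-1$ times fewer samples than the original one, and we prove that no method can need asymptotically fewer.
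\end{abstract}

\maketitle
\allowdisplaybreaks

\sect{Introduction}
The precision program of the Large Hadron Collider depends on predictions at two loops and beyond~\cite{Heinrich}. A large part of the effort goes into rational functions, most notably the coefficients produced by integration-by-parts (IBP) reduction~\cite{CT,Laporta}. They are commonly evaluated over finite fields and reconstructed from the numerical samples~\cite{vMS,Peraro}. The cost is then the product of three factors: the time per sample, the number of samples per field, and the number of fields.

The first factor has been lowered by better IBP systems~\cite{GLM,NeatIBP,Blade,Kira3}, and the second by better interpolation and ans\"atze~\cite{FireFly,FiniteFlow,DLP,Balanced,Chawdhry,Maier}. Liu~\cite{Liu} observed that a set of complicated functions often obeys linear relations whose coefficients are polynomials of low degree. Fitting these relations instead of the functions saved factors of 10 to 54 in the number of samples. More recently, Song~\cite{Song} used access to the IBP equations themselves to write reduction coefficients as products of simple matrices.

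Two costs remain in the method of Ref.~\cite{Liu}. The number of fields is the same as in the traditional strategy. In the four examples of that work, the fields after the first account for 59\%, 60\%, 78\% and 97\% of all samples. Later fields are cheap if most coefficients of the result are simple~\cite{DL26}, but not otherwise. Moreover, the relations are found with a dense ansatz, which becomes prohibitive for many variables. A sparse ansatz based on slices was proposed in Ref.~\cite{Liu} as a problem for future work. Slices are used in Ref.~\cite{Blade} to obtain lower bounds on the degrees.

In this Letter, we address both costs. To see why the first can be avoided, consider 100 functions defined by
\begin{align}\label{eq:toy}
\sum_{i=1}^{100}A_{ji}(\vec x)f_i(\vec x)=0,\quad j\in[1,99],\quad f_{100}=1,
\end{align}
where each equation has 2000 terms with random 20-bit coefficients. The coefficients of the $f_i$ are ratios of $99\times99$ determinants, typically of some 2000 bits each. Rational reconstruction~\cite{Wang,Monagan} would thus take more than 60 primes of 63 bits. Reconstructing the fitted relations instead does not help, because a fit returns the echelon form of the equations, whose entries are ratios of the same kind. The original equations, however, are unusually short vectors in the lattice defined by the fits. We will prove that they can be extracted at about the cost of two fields.

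The ingredients of our method have a history. Lattice reduction~\cite{LLL} has been used to guess recurrences from few terms~\cite{KK} and to fit Feynman integrals to numerical data~\cite{Barrera}. Recovering a lattice from its modular image is the hidden lattice problem~\cite{NS,NW}, which Ref.~\cite{NW} analyzes heuristically in general, and rigorously for most instances with one known vector. We use the gradual reduction of van Hoeij and Novocin~\cite{vHN}, which Bright and Storjohann~\cite{BS} applied to a single rational vector. We extend their rank bound to subspaces, and add a filtering step that yields a sample bound for every input. For the ansatz we use sparse interpolation~\cite{BT,KL} and the idea of fixing a normalization at the common point of a family of lines~\cite{KT,CL}. Here a whole space of relations has to be normalized, and spurious relations on the lines have to be removed.

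\sect{The method}
Let $f_1,\ldots,f_n$ be nonzero rational functions over $\mathbb Q$ of $\vec x=\{x_1,\ldots,x_k\}$, with $f_n=1$. We write $f_i=G_i/G_n$, where the $G_i$ are integer polynomials of degree at most $d$ with coefficients of magnitude at most $2^h$. They may share a factor, which accounts for spurious poles of the generator. A \emph{sample} consists of the values of all $f_i$ at one point, modulo one prime $2^\lambda<p<2^{\lambda+1}$ of our choice. The generator fails only where $G_n$ vanishes. Logarithms are to base 2.

An ansatz for the relation
\begin{align}\label{eq:rel}
Q_1(\vec x)f_1(\vec x)+\cdots+Q_n(\vec x)f_n(\vec x)=0
\end{align}
is a list of $U$ products $\phi_u=\vec x^{\,\alpha}f_i$. A relation is then a vector $q$ with $\sum_u q_u\phi_u=0$. The relations form a space $W$, whose dimension we denote by $w$, and we set $H=U-w$. A system of relations is \emph{complete} if it has rank $n-1$ over $\mathbb Q(\vec x)$, in which case it determines the functions. Completeness can be checked at a random point without any sample.

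Our algorithms are randomized. ``With high probability'' means that the failure probability is at most $2^{-\lambda}$ times a polynomial in $\lambda$, $d$, $h$, the number of rounds below, and the size of the dense ansatz of the same total degree. The events involved are bounded in Appendix~A.

We first take the ansatz as given, with $w\ge1$, and recover the integer relations. The computation proceeds in rounds. In round $\ell$ we set
\begin{align}\label{eq:rho}
X=\ell\lambda,\quad \bar r=\sqrt{8wX},\quad \rho=\big\lfloor X-\bar r/4\big\rfloor .
\end{align}
We will repeatedly \emph{prune} a lattice $\Gamma$. This means that we compute an LLL-reduced basis $e_1,\ldots,e_r$ with Lov\'asz parameter $0.96$, and delete the last vector for as long as its Gram--Schmidt component satisfies $|e_r^*|>2^\rho$. No vector of length at most $2^\rho$ is lost, since a vector that involves $e_r$ has length at least $|e_r^*|$. The reduced basis obeys $|e_i^*|\le2^{1/4}|e_{i+1}^*|$~\cite{LLL}, so a pruned lattice of rank $r$ satisfies
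\begin{align}\label{eq:pruned}
\log|e_i^*|\le\rho+\frac{r-i}{4},\quad
\log\det\Gamma\le r\rho+\frac{r(r-1)}{8}.
\end{align}
Each round has three steps, of which the last two are skipped while $\rho<0$.

(1) \emph{Fit.} We fit the ansatz over a new random prime with $H$ samples, as in Ref.~\cite{Liu}. In the first round we sample until the rank stops growing, which determines $H$ at the price of one more sample. We order the unknowns so that the first $w$ are free. Let $P>2^X$ be the product of the $\ell$ primes used so far. By the Chinese remainder theorem, the fits give integers $C_{av}$ such that every integer relation obeys
\begin{align}\label{eq:cong}
q_v\equiv\sum_{a=1}^{w}q_aC_{av}\pmod P,\quad w<v\le U .
\end{align}

(2) \emph{Lift.} Let $\Lambda_u\subset\mathbb Z^u$ be the lattice defined by the congruences with $v\le u$. Starting from $\Gamma=\mathbb Z^w$, we add the coordinates $u=w+1,\ldots,U$ one at a time. Each basis vector is extended according to Eq.~\eqref{eq:cong}, the vector $(0,\ldots,0,P)$ is adjoined, and the result is pruned.

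(3) \emph{Filter.} We keep a list of further samples, each at a random point and with its own random prime. The list is extended on demand, and every round reads it from the beginning. If all basis vectors of $\Gamma$ satisfy Eq.~\eqref{eq:rel} at the next sample, we return them. Otherwise, we replace $\Gamma$ by the sublattice that satisfies this sample, prune it, and go on to the following sample.

We stop as soon as the returned relations are complete.

\begin{theorem}\label{th:lift}
For any functions and any ansatz, the following holds with high probability. The first $\ell$ rounds take polynomial time and at most
\begin{align}\label{eq:count1}
U\ell+\bar r+2
\end{align}
samples in total, and only lattices of rank at most $\lceil\bar r\rceil$ are reduced. If $\rho\ge0$, round $\ell$ returns only exact relations, and they generate every integer relation of length at most $2^\rho$. In particular, if the ansatz contains a complete system of integer relations of length at most $2^b$, with $b$ an integer, the number of rounds is at most
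\begin{align}\label{eq:rounds}
\left\lceil\frac{b+\sqrt{wb/2}+w/2}{\lambda}\right\rceil .
\end{align}
The value of $b$ need not be known.
\end{theorem}

\pf
Truncating a vector does not increase its length, and pruning loses no short vector. By induction on $u$, the lattice $\Gamma\subset\Lambda_u$ of step (2) therefore contains all vectors of $\Lambda_u$ of length at most $2^\rho$. Exact relations also pass every sample of step (3). Hence no short relation is ever lost.

Next we bound the rank. Consider a basis matrix of any sublattice $\Gamma\subset\Lambda_u$ of rank $r$. By Eq.~\eqref{eq:cong}, unimodular column operations make all but $w$ of its columns divisible by $P$. For $r\ge w$, all its $r\times r$ minors are thus divisible by $P^{r-w}$. Since $(\det\Gamma)^2$ is the sum of the squares of these minors,
\begin{align}\label{eq:det}
\log\det\Gamma\ge(r-w)X .
\end{align}
For $r<w$ this is trivial. Suppose that a pruned lattice had rank $r=\lceil\bar r\rceil$. Equations~\eqref{eq:pruned} and~\eqref{eq:det}, with $wX=\bar r^2/8$, would give
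\begin{align}
X\le\rho+\frac{wX}{r}+\frac{r-1}{8}<\rho+\frac{\bar r}{4}\le X ,
\end{align}
which is impossible. The rank starts at $w$, and $w<\bar r$ because $\rho\ge0$ implies $\bar r\ge2w$. It grows by at most one per coordinate, so it cannot pass the forbidden value. All pruned lattices thus have $r<\bar r$, and Eq.~\eqref{eq:pruned} gives $\log|e_i^*|<X$.

To count the samples of step (3), we define
\begin{align}
\Phi(\Gamma)=rX-\log\det\Gamma=\sum_{i=1}^r\big(X-\log|e_i^*|\big).
\end{align}
Every term is positive for a pruned lattice, and $\Phi\le wX$ by Eq.~\eqref{eq:det}. Passing from a pruned lattice to a sublattice cannot increase $\Phi$. Indeed, the sublattice has a triangular basis, whose vectors end at positions $i_1<i_2<\cdots$ when expanded in the $e_i$. Its determinant is at least $\prod_j|e^*_{i_j}|$ (cf.\ Ref.~\cite{PT}), so its $\Phi$ is bounded by a partial sum of the positive terms.

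A sample that is not satisfied replaces $\Gamma$ by a sublattice of index $p$. If the subsequent pruning keeps the rank, $\Phi$ drops by $\log p>\lambda$. This happens at most $wX/\lambda=w\ell$ times. Otherwise the rank drops, which happens fewer than $\bar r$ times. Including the final sample, the list is never read beyond position $w\ell+\bar r+1$. Adding the $H\ell+1$ samples of the fits gives Eq.~\eqref{eq:count1}.

Suppose that some basis vector is not a relation. Its length is at most $\sqrt{\bar r}\,2^X$, and it is independent of the next sample in the list. It therefore violates that sample with high probability, so only exact relations are returned. There are polynomially many reductions, all on integers of polynomial length.

Finally, $X-\sqrt{wX/2}$ increases for $X\ge w/8$. At $X=b+\sqrt{wb/2}+w/2$ it is at least $b$, because there $\sqrt{wX/2}\le\sqrt{wb/2}+w/2$. This gives Eq.~\eqref{eq:rounds}.
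\done

The size $h$ of the functions enters only through the failure probability. Once exact relations are known, the explicit functions follow from them without further calls to the generator. The fits of step (1) are those of Ref.~\cite{Liu}, so conventional reconstruction can be attempted on the same data in parallel.

We now turn to the choice of the ansatz. We split the variables as $\vec x=\{\vec y,\vec z\}$. The variables $\vec y$, for instance the dimensional regulator, are treated densely: we multiply the $f_i$ by all permitted monomials in $\vec y$ and call the products $F_1,\ldots,F_N$. If $\vec y$ is empty, $N=n$. Let $W$ now be the space of all relations $\sum_iQ_i(\vec z)F_i=0$ of total degree at most $\delta$ in the $k'$ variables $\vec z$. Let $t_i$ be the number of monomials that occur in $Q_i$ for some element of $W$, and let $t=\sum_it_i$. We want to find these monomials without fitting all $N\binom{k'+\delta}{\delta}$ candidates.

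We use lines $\vec z=\vec a+\tau\vec v$ and planes $\vec z=\vec a+\tau\vec v+\tau'\vec v\,'$ through a fixed random point $\vec a$, always leaving $\vec y$ free. Relations on them are polynomial in $\tau$ and $\tau'$, and are fitted with as many samples as there are unknowns. If a generic line has no relation of degree at most $\delta$, then $W=0$. Otherwise, let $\mu$ be the lowest degree of a nonzero relation on it, and define the \emph{gap}
\begin{align}
g=\delta-\mu .
\end{align}
It is measured on one random line with $N(\delta+1)$ samples.

The Taylor expansion of $(Q_1,\ldots,Q_N)$ at $\vec a$ through order $g$ will be called its \emph{jet}. Jets form a space of dimension $J=N\binom{k'+g}{g}$. On a generic line, a relation of degree at most $\delta$ is determined by its jet. Indeed, if the jet vanishes, division by $\tau^{g+1}$ gives a relation of degree below $\mu$, which must be zero. Jets therefore tell us how to match relations on different lines. A line may also carry relations that do not extend to the whole space, but planes suffice to detect them.

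\begin{lemma}\label{lem:plane}
Let $K$ be a field and $\vec a\in K^{k'}$. Suppose that the line through $\vec a$ with indeterminate direction $\vec v$ has no nonzero relation of degree below $\delta-g$. If a jet $\eta$ over $K$ extends to a relation of degree at most $\delta$ on the plane with indeterminate directions $\vec v,\vec v\,'$, then $\eta$ is the jet of a relation of degree at most $\delta$ in all the variables $\vec z$.
\end{lemma}

\pf
Let $\Pi(\tau,\tau')$ be the relation on the plane. Then $\Pi(\tau,0)$ is the unique relation on the line with jet $\eta$. It solves a linear system over $K(\vec v)$, so it has the form $\sum_{j\le\delta}\tau^jR_j(\vec v)$ with rational vectors $R_j$. Let $\sigma$ be another indeterminate. Uniqueness on the line with direction $\vec v+\sigma\vec v\,'$ gives
\begin{align}
\sum_{j\le\delta}\tau^jR_j(\vec v+\sigma\vec v\,')=\Pi(\tau,\sigma\tau).
\end{align}
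Thus $R_j(\vec v+\sigma\vec v\,')$ is a polynomial in $\sigma$ of degree at most $j$. The Taylor series of $R_j$ at the generic point $\vec v$ therefore terminates, and $R_j$ is a polynomial. Uniqueness on the line with direction $\sigma\vec v$ shows that $R_j(\sigma\vec v)=\sigma^jR_j(\vec v)$. Setting $\tau=1$, we conclude that $\sum_jR_j(\vec z-\vec a)$ is a relation of degree at most $\delta$ with jet $\eta$.
\done

The search runs over a single random prime and has two steps.

(a) Starting from the space of all jets, we fit the relations on a random plane and keep only the jets that extend to it. We repeat this until a plane removes nothing, and choose a basis of the remaining jets.

(b) Let $\omega_1,\ldots,\omega_{k'}$ be the first $k'$ primes, and choose $\vec\gamma$ at random. For $\nu=0,1,\ldots$, we take the line from $\vec a$ to
\begin{align}
\vec z_\nu=(\gamma_1\omega_1^\nu,\ldots,\gamma_{k'}\omega_{k'}^\nu).
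\end{align}
On this line we solve for the relation belonging to each basis jet, which gives the values $Q_i(\vec z_\nu)$. From these values we interpolate the $Q_i$ with the algorithm of Ben-Or and Tiwari~\cite{BT}. Once $Q_i$ is known for all basis jets, it is no longer treated as unknown on later lines.

\begin{theorem}\label{th:sparse}
Assume $\omega_{k'}^\delta<2^\lambda$. With high probability, the search finds $W$ modulo $p$, and the $t$ monomials of $W$, from at most
\begin{align}\label{eq:count2}
2(t+N)(\delta+1)+(J-w+1)\,N\binom{\delta+2}{2}
\end{align}
samples. The time is polynomial in $t$, $J$, $k$, $\delta$ and $\lambda$, and no fit has more than $N\binom{\delta+2}{2}$ unknowns.
\end{theorem}

\pf
The jets of true relations extend to every plane, and they form a space of dimension $w$. Suppose that another jet is still present in step (a). By Lemma~\ref{lem:plane}, the linear system for its extension is inconsistent for indeterminate directions. That is, its augmented matrix has larger rank than its coefficient matrix. For random directions the former rank is preserved with high probability, while the latter cannot grow, so the jet is removed. Hence step (a) ends with exactly the true jets, after at most $J-w+1$ planes.

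In step (b), each pair $(\vec a,\vec z_\nu)$ is uniformly distributed. With high probability the jets thus determine the relations on all lines used. For $Q_i=\sum_\alpha c_\alpha\vec z^{\,\alpha}$ with $s\le t_i$ terms, we obtain the sequence
\begin{align}
Q_i(\vec z_\nu)=\sum_\alpha c_\alpha\vec\gamma^{\,\alpha}\,(\vec\omega^{\,\alpha})^\nu .
\end{align}
The numbers $\vec\omega^{\,\alpha}$ are distinct positive integers below $p$. They are the roots of the minimal recurrence of the sequence, and their prime factors give $\alpha$. The number $s$ is detected as in Ref.~\cite{KL}. By the Cauchy--Binet formula, the Hankel determinant of order $s'$ is a sum over sets of $s'$ terms, each contributing $\prod c_\alpha\vec\gamma^{\,\alpha}$ times a squared Vandermonde determinant. It vanishes for $s'=s+1$. For $s'\le s$ it is a nonzero polynomial in $\vec\gamma$, since the $s'$ leading terms give its unique leading monomial. So $2s+1$ values suffice.

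The polynomial $Q_i$ therefore contributes $\delta+1$ unknowns on at most $2t_i+1$ lines, and the same samples serve all basis jets. Step (b) costs at most $(2t+N)(\delta+1)$ samples. Adding the planes and the line that measures $g$ gives Eq.~\eqref{eq:count2}. All operations are linear algebra and univariate root finding of the stated sizes.
\done

For a bounded gap, the size of the dense ansatz has dropped out of both the sample count and the running time. Theorem~\ref{th:lift} can then be applied with $U=t$.

\sect{Examples}
We first apply the method to random systems of the type~\eqref{eq:toy}, for which the comparison with other methods can be made rigorous. Fix sets of monomials $S_1,\ldots,S_n$, each with maximal degree $\delta\ge1$ and without a common factor. Let $t=\sum_i|S_i|$ and $m=n-1\ge1$. Let $A(\vec x)$ be an $m\times n$ matrix whose entries in column $i$ are combinations of the monomials in $S_i$. All $mt$ coefficients are independent uniform integers in $[-B,B]$. The functions are defined by $Af=0$ and $f_n=1$.

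\begin{theorem}\label{th:opt}
Let $B\to\infty$ with $\log\log B=o(\lambda)$ and $\lambda=o(\log B)$.

(i) With probability tending to one, $g=0$ and $w=m$, and our method finds the functions from
\begin{align}\label{eq:opt}
(1+o(1))\,\frac{t\log B}{\lambda}
\end{align}
samples, without being given the $S_i$.

(ii) With probability tending to one, rational reconstruction by the Euclidean algorithm needs at least $(2m-o(1))(\log B)/\lambda$ primes. This applies both to the coefficients of the functions, with the leading or trailing coefficient of the denominator set to one, and to the relations in reduced echelon form.

(iii) Any algorithm that finds the functions from samples with probability at least $1/2$ needs $(1-o(1))\,t(\log B)/\lambda$ samples, even if it knows the $S_i$ and has unlimited time.
\end{theorem}

The proof is given in Appendix~B. Even when it is handed the right monomials, the method of Ref.~\cite{Liu} uses $t-m$ samples for each prime. The improvement factor is therefore asymptotically at least
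\begin{align}\label{eq:factor}
2(n-1)\left(1-\frac{n-1}{t}\right)>n-1,
\end{align}
where we used $t\ge2n$. Part (ii) also covers other interpolation schemes that end with Euclidean reconstruction of the expanded functions. Vector reconstruction~\cite{BS} can save at most a factor of two in this number of primes, since its modulus must still exceed the numerators.

Our bounds are explicit at finite size. Take Eq.~\eqref{eq:toy} with six variables, degree 8, 20 monomials per entry and $\lambda=62$. The dense ansatz has 300300 unknowns, far above the roughly 20000 for which Ref.~\cite{Liu} finds the cost of the fit negligible. By Eq.~\eqref{eq:count2}, the monomials are found from at most 46800 samples, with fits of at most 4500 unknowns. The equations have $b\le26$, while Eq.~\eqref{eq:rho} gives $\rho=45$ for $\ell=2$. Two rounds, with at most 4315 samples, thus complete the calculation. The conventional approach would need an estimated 60 or more fields of 1901 samples each, on top of its dense search.

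\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|c|c|c|}\hline
$w$ & $\ell=1$ & $\ell=2$ & $\ell=3$ & $\ell=4$ & $\ell=5$\\\hline
56 & 20 & 65 & 113 & 164 & 216\\\hline
83 & 11 & 52 & 98 & 146 & 196\\\hline
280 & -- & -- & 24 & 61 & 101\\\hline
336 & -- & -- & 9 & 43 & 81\\\hline
\end{tabular}
\caption{Values of $\rho$ from Eq.~\eqref{eq:rho} for $\lambda=62$. After $\ell$ rounds, all integer relations of length at most $2^\rho$ are recovered, for any functions. A dash means $\rho<0$.}
\label{tab:rho}
\end{table}

Table~\ref{tab:rho} evaluates the guarantee of Theorem~\ref{th:lift} for 56, 83, 280 and 336 relations, the sizes of the four IBP examples in Ref.~\cite{Liu}. These are the smallest possible values of $w$ for those examples. The first three needed at most six fields, which leaves limited room for a gain. The double Higgs example, in which kinematic invariants are set to rational numbers, needed 33. If its ansatz has $w=336$ and contains a complete system with $b\le81$, five rounds suffice. We stress that this statement is conditional. We have not implemented the method or determined $b$, $w$ and $g$ for these topologies, and all our numbers are values of formulas rather than measurements.

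\sect{Summary and outlook}
We have shown that linear relations among rational functions can save finite fields as well as samples per field. For arbitrary functions, relations with $U$ terms and $b$-bit length are recovered exactly from about $Ub/\lambda$ samples when $b$ is large compared with $w$ and $\lambda$. When the gap is bounded, their monomials are found from lines and planes in polynomial time, which provides the semi-sparse ansatz anticipated in Ref.~\cite{Liu}. For random systems the combined sample count is asymptotically optimal, and it improves on the original method by the factor in Eq.~\eqref{eq:factor}.

Two limitations remain. The overhead in Eq.~\eqref{eq:rounds} and the rank of the lattices grow with $w$, which also counts polynomial multiples of simpler relations. These multiples can be removed from the ansatz as in Ref.~\cite{Liu}, but doing so may increase $b$. Similarly, a single relation of low degree forces a large gap, in which case Theorem~\ref{th:sparse} offers no advantage over the dense fit. Both limitations suggest grouping the functions so that their relations have similar degrees. How well this can be done for multiloop amplitudes, and how the time for lattice reduction compares with the time saved in sampling, must be settled by an implementation.

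\sect{Appendix A: Random choices}
Let $Z$ be a nonzero integer polynomial of degree at most $E_1$, with coefficients of magnitude at most $2^{E_2}$. A nonzero coefficient is divisible by at most $E_2/\lambda$ of our primes, and there are more than $2^\lambda/(3\ln2^{\lambda+1})$ such primes~\cite{Finsler}. Together with the Schwartz--Zippel lemma~\cite{Schwartz,Zippel}, this gives, for a random prime, a random point and $\lambda\ge3$,
\begin{align}\label{eq:SZ}
\Pr\,[Z\equiv0]\le(E_1+3E_2)\,2^{-\lambda}.
\end{align}
For a nonzero polynomial over a fixed $\mathbb F_p$, the bound is $E_12^{-\lambda}$. We apply this to the following events, of which there are polynomially many.

\emph{Failed samples.} Every sample point, including those on lines and planes, is uniformly distributed, so Eq.~\eqref{eq:SZ} applies to $G_n$. The primes of step (1) are distinct with high probability, by the prime count above.

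\emph{Ranks.} The relations in an ansatz form the kernel of the matrix whose columns list the coefficients of the $G_n\phi_u$. On lines and planes, the corresponding matrices have entries polynomial in $\vec a,\vec v,\vec v\,'$. All minors have polynomially bounded degree and bit length. Under reduction modulo $p$ and random specialization, a rank cannot grow, and by Eq.~\eqref{eq:SZ} it is preserved with high probability. This preserves $w$ and $g$, the hypothesis of Lemma~\ref{lem:plane}, and the independence of the last $H$ functions $\phi_u$ over the later primes. It also preserves the monomials of $W$, since a monomial occurs exactly when deleting its column leaves the rank unchanged.

\emph{Fits.} As long as the sampled equations admit a vector $q$ that is not a relation, the polynomial $G_n\sum_uq_u\phi_u$, restricted to the slice if there is one, is nonzero. The next sample then raises the rank with high probability. This justifies the stopping rule of step (1) and the number of samples in every fit.

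\emph{Tests.} The same polynomial, taken over $\mathbb Z$, has coefficients at most $U|q|2^h$, so Eq.~\eqref{eq:SZ} controls the filter. The Hankel determinants of step (b) and the minors in the completeness check also have polynomially bounded degree and, where they are taken over $\mathbb Z$, bit length.

\sect{Appendix B: Proof of Theorem~\ref{th:opt}}
We call two square minors of a matrix \emph{adjacent} if they differ in exactly one column, or in exactly one row.

\begin{lemma}\label{lem:minors}
Let $D,D'$ be adjacent $m\times m$ minors of a matrix of independent uniform integers in $[-B,B]$. For fixed $\epsilon>0$, with probability tending to one as $B\to\infty$,
\begin{align}\label{eq:minors}
|D|,|D'|\ge B^{m-\epsilon},\qquad\gcd(D,D')\le B^\epsilon .
\end{align}
\end{lemma}

\pf
After division by $B$, the entries converge in distribution to continuous uniform variables, whose determinant is almost surely nonzero. This proves the first claim.

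For the second, we may transpose so that the minors differ in a column. Expand $D=\sum_ja_ju_j$ along the column that is absent from $D'$, and condition on all entries other than the $a_j$. The nonzero integer $|D'|\le m!B^m$ has $B^{o(1)}$ divisors. It suffices to show that each divisor $c>B^\epsilon$ divides $D$ with probability $O(B^{-\epsilon/4}+B^{-1})$.

This is clear for $m=1$. For $m>1$, the cofactors $u_1,u_2$ are adjacent minors up to sign, so by induction we may assume $\gcd(u_1,u_2)\le B^{\epsilon/2}$. Put $c_1=\gcd(c,u_1)$. The condition $c\mid D$ fixes $a_1$ modulo $c/c_1$, given the other $a_j$. It also implies $c_1\mid\sum_{j\ge2}a_ju_j$, which fixes $a_2$ modulo $c_1/\gcd(c_1,u_2)$, given $a_3,\ldots,a_m$. The product of the two moduli is at least $B^{\epsilon/2}$, so one of them is at least $B^{\epsilon/4}$.
\done

\emph{Part (i).} Since the monomials of $S_i$ have no common factor, their common zeros have codimension at least two. Choose a complex line that avoids these zeros for all $i$, and whose direction has no vanishing component. Let $A(\tau)$ be the restriction of $A$, and let $A(\infty)$ be its coefficient of $\tau^\delta$. For each $\tau\in\mathbb C\cup\{\infty\}$, the entries of $A(\tau)$ are independent nonzero linear forms in the coefficients of $A$. Matrices of size $m\times(m+1)$ and rank below $m$ have codimension two. As $\tau$ is a single parameter, $A(\tau)$ has rank $m$ for every $\tau$ unless the coefficients lie in a fixed proper algebraic set. That event has probability $O(1/B)$, as does the vanishing of a maximal minor of $A$ or of one of its coefficients.

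Excluding these events, we take for the $G_i$ the signed maximal minors of $A$. Every relation on the line is $c(\tau)A(\tau)$ with a rational row vector $c$. Full rank at finite $\tau$ excludes poles of $c$, and full rank at infinity makes the degree of the relation $\delta+\deg c$. So this line has no relation of degree below $\delta$, and neither does a generic line. Hence $g=0$. A relation is then determined by its value at a generic point $\vec a$, which is orthogonal to $f(\vec a)$. Thus $w=m$, and $W$ is spanned by the rows of $A$.

The count~\eqref{eq:count2} does not depend on $B$. Inserting $U=t$ and $b\le\log B+\frac12\log t+1$ in Theorem~\ref{th:lift} gives Eq.~\eqref{eq:opt}. Since $h$ and $\ell$ are $O(\log B)$ and $\log\log B=o(\lambda)$, the failure probability tends to zero.

\emph{Part (ii).} Let $M$ be the $m\times t$ matrix of coefficients of $A$. The nontrivial entries of any reduced echelon form of $M$ are ratios $\pm D/D'$ of adjacent maximal minors. The same holds for the ratio of the leading coefficients of $G_1$ and $G_n$ in any monomial order, since these are minors formed from the leading monomials of the $S_i$. This ratio is unchanged by cancelling common factors, and it is a coefficient of the normalized $f_1$. Trailing coefficients behave in the same way.

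By Lemma~\ref{lem:minors}, these fractions have numerator and denominator at least $B^{m-2\epsilon}$ in lowest terms. The extended Euclidean algorithm with modulus $P$ returns a fraction $r_j/s_j$ whose remainders and cofactors obey $r_{j-1}|s_j|+r_j|s_{j-1}|=P$. Hence $P\ge r_j|s_j|\ge B^{2m-4\epsilon}$. Each prime supplies at most $\lambda+1$ bits, and $\epsilon$ is arbitrary.

\emph{Part (iii).} Fix two adjacent maximal minors $D,D'$ of $M$. Call $M$ typical if $w=m$ and Eq.~\eqref{eq:minors} holds. If another coefficient matrix $M'$ gives the same functions as a typical $M$, its rows lie in $W$, so $M'=YM$. By Cramer's rule, $DY$ and $D'Y$ are integer matrices with entries at most $m!B^m$ in magnitude. The entries of $Y$ are thus multiples of $1/\gcd(D,D')$ of magnitude at most $m!B^\epsilon$. There are at most $(3\,m!\,B^{2\epsilon})^{m^2}$ such matrices $Y$.

Now fix the random choices of an algorithm that uses at most $N_{\rm s}$ samples. Each sample has at most $p^m+1\le2^{(\lambda+1)m}$ outcomes, including failure. The algorithm therefore has at most $2^{(\lambda+1)mN_{\rm s}}$ possible outputs, however it selects its points and primes. Its success probability is at most
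\begin{align}
o(1)+\frac{2^{(\lambda+1)mN_{\rm s}}\,(3\,m!\,B^{2\epsilon})^{m^2}}{(2B+1)^{mt}} .
\end{align}
This bound survives averaging over the random choices. To reach $1/2$ it requires $(\lambda+1)N_{\rm s}\ge(t-2m\epsilon)\log B-O(1)$, and letting $\epsilon\to0$ completes the proof.
\done

\end{document}
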